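# Higher moments of the lattice discrepancy of bodies of rotation with flat points on the boundary

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 11P21, 11L07, 52C07.

## 1. Introduction

For a compact convex body $\mathcal B\subset\mathbb R^3$ with the origin in its interior, put
$$P_{\mathcal B}(t):=\#(t\mathcal B\cap\mathbb Z^3)-\operatorname{vol}(\mathcal B)\,t^3 .$$
If the boundary is smooth and positively curved, one expects $P_{\mathcal B}(t)\ll t^{1+\varepsilon}$. This is open even for the ball, where D.R. Heath-Brown [6] reached the exponent $21/16$. It is therefore natural to ask for which $p$ one can prove
$$\int_0^T|P_{\mathcal B}(t)|^p\,dt\ll T^{p+1+\varepsilon}.\tag{1.1}$$
The case $p=2$ is known. For the ball, V. Jarník [11] showed that the integral is asymptotic to $cT^3\log T$; see [8] for a power-saving error term. For general smooth bodies of positive curvature, A. Iosevich, E. Sawyer and A. Seeger [9] obtained $O(T^3\log^2T)$.

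We know of no earlier result of the form (1.1) with $p>2$, even for the ball. L. Colzani, B. Gariboldi and G. Gigante [4] reach $p=4$, but only after a further average over all translations of the body. In the circle problem several higher moments are known (A. Ivić [10], Ch. 13, and Heath-Brown [5]). The proofs use the fact that the tail of Hardy's series is small in mean-square. There is no such decay in three dimensions, as Jarník's logarithm shows.

## 2. Bodies of rotation and statement of the results

For positively curved bodies of rotation about a coordinate axis, F. Chamizo [2] proved the bound $t^{11/8+\varepsilon}$ under a condition on a third derivative. Chamizo and C. Pastor [3] removed this condition for analytic boundaries. W.G. Nowak [12] allowed the curvature to vanish at the two poles, evaluated their contribution, and proved (1.1) with $p=2$ for what remains. We strengthen his theorem in two directions.

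*Assumptions.* These are the ones of [12], in Cartesian form. Let $a_1<0<a_2$ and
$$\mathcal R=\{(x,y,z):\ a_1\le x\le a_2,\ y^2+z^2\le g(x)\},\qquad g=f^2 .$$
Here $f$ is continuous with $f(a_i)=0$, and on $]a_1,a_2[$ it is of class $C^4$ with $f>0>f''$. Near $(a_i,0)$ the graph $y=f(x)$ is given by a convergent power series $x=a_i+c_iy^{N_i+2}+\cdots$, with $c_i\neq0$ and $N_i\ge0$.

Let $r(n)$ count the representations of $n$ as a sum of two squares, let $P(y):=\sum_{0\le n\le y}r(n)-\pi y$, and put
$$\Delta(t):=\sum_{a_1t\le m\le a_2t}P\big(t^2g(m/t)\big).$$
By [12], (4.1) and (4.5),
$$\#(t\mathcal R\cap\mathbb Z^3)=\operatorname{vol}(\mathcal R)\,t^3+\sum_{i=1}^2\sum_{j=2}^{N_i+1}F_{i,j}(t)\,t^{2-j/(N_i+2)}+\Delta(t)+O(t),$$
with explicit continuous periodic functions $F_{i,j}$. Nowak's theorem states that $\int_0^T\Delta^2\,dt\ll T^{3+\varepsilon}$.

**Theorem 1.** *Suppose in addition that $f$ is of class $C^\infty$ on $]a_1,a_2[$. Then, for every $\varepsilon>0$,*
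$$\int_0^T|\Delta(t)|^3\,dt\ll T^{4+\varepsilon}.$$

**Theorem 2.** *Under the original assumptions, for every $\varepsilon>0$ and $T^{1/3}\le U\le T$,*
$$\int_T^{T+U}\Delta(t)^2\,dt\ll U\,T^{2+\varepsilon}.$$

**Theorem 3.** *If $\mathcal R$ is the unit ball, then, for every $\varepsilon>0$,*
$$\int_0^TP_{\mathcal R}(t)^4\,dt\ll T^{5+\varepsilon}.$$

**Remarks.** 1. By Jarník's formula, none of the three powers of $T$ on the right can be lowered in the case of the ball. Combining the known mean-square and pointwise bounds gives only $T^{9/2+\varepsilon}$ in Theorem 1 ($T^{35/8+\varepsilon}$ for the bodies of [2], [3]), and $T^{45/8+\varepsilon}$ in Theorem 3.

2. To prove Theorem 1 we bound the measure of the set where a dyadic piece of $\Delta(t)/t$ is large. Very large values are treated in Section 4. For the others we use a dichotomy governed by the function
$$G(x):=2g(x)-xg'(x),$$
which is constant for ellipsoids centred at the origin. Where $G$ varies, the frequencies of $\Delta$ rarely coincide and the mean-square is smaller than for the ball (Section 5). Where $G$ is nearly constant, we isolate a part whose fourth moment can be estimated (Section 6).

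## 3. Some auxiliary results

Fix a small $\delta>0$ and let $T$ be large. We write $A\lesssim B$ for $A\ll T^{C\delta}B$ with an absolute constant $C$, and call $O(T^{-100})$ *negligible*. Implied constants may depend on $\mathcal R$ and $\delta$. Only derivatives of order $r\le r_0(\delta)$ occur in the estimates. We put $e(z)=e^{2\pi iz}$ and $\langle F\rangle=T^{-1}\int_T^{2T}F(t)\,dt$, and $\|\cdot\|$ is the distance to the nearest integer. A function is *tame* if its supremum and total variation are $O(1)$.

**Lemma 1.** *Let $h\in\{1,2\}$, $Z\ge1$, and let $u_j$ be finitely many real numbers. Suppose that $b_j^{(r)}\ll B_j(Z/X)^r$ for $r=0,1,2$ on an interval of length $\asymp X$. Then the mean of $|\sum_jb_j(z)e(u_jz)|^{2h}$ over this interval is $\ll\sum B_{j_1}\cdots B_{j_{2h}}$, summed over*
$$|u_{j_1}+\dots+u_{j_h}-u_{j_{h+1}}-\dots-u_{j_{2h}}|\le Z/X .$$

**Proof.** On a subinterval of length $\asymp X/Z$, each $b_j$ extends to a periodic function whose $\nu$-th Fourier coefficient is $\ll B_j/(1+\nu^2)$. Minkowski's inequality reduces the claim to constant $b_j$. This case follows by majorizing the subinterval with a Fejér kernel. ∎

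**Lemma 2.** *Let $w$ be tame and $\varphi$ real and of class $C^2$ on an interval $I$.*

(a) *If $\varphi''\ll W^{-2}$, then $\displaystyle\sum_{n\in I}w(n)e(\varphi(n))\ll1+W+\int_I\frac{dv}{1+W\|\varphi'(v)\|}$.*

(b) *If $|\varphi'|\asymp s$ with $s$ sufficiently small, and $\varphi'$ has variation $O(s)$, then this sum is $\ll1/s$.*

(c) *If $|\varphi'|\asymp s$ and $I$ has length $O(X)$, then $\#\{n\in I:\|\varphi(n)\|\le u\}\ll(sX+1)(u/s+1)$, and*
$$\sum_{n\in I}\frac1{1+W\|\varphi(n)\|}\ll(sX+1)\Big(1+\frac{\log(2+W)}{sW}\Big).$$

**Proof.** In (a) we may assume $1\le W\le|I|$. On a subinterval of length $\asymp W$, $\varphi$ differs by a tame function from its tangent at any point $v$ of the subinterval. The partial sum is therefore $\ll W/(1+W\|\varphi'(v)\|)$, and we average over $v$. For (b), sum by parts with the factor $(e(\varphi(n+1)-\varphi(n))-1)^{-1}$. For (c), treat each of the $O(sX+1)$ possible nearest integers separately. ∎

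**Lemma 3A.** *Let $c\ne0,1$ be fixed. The number of quadruples of integers $d_i\asymp D$ with $|d_1^c+d_2^c-d_3^c-d_4^c|\le\tau D^c$ is $\ll D^\varepsilon(D^2+\tau D^4)$.*

**Proof.** This is Theorem 2 of O. Robert and P. Sargos [13]. ∎

We also need a version for shifted and sparse sets. The dualization in its proof is borrowed from [13].

**Lemma 3B.** *Let $\mathcal S$ be a set of numbers $s\asymp N$ with $s\equiv\theta\pmod1$. Uniformly in the real number $\theta$, the number $\mathcal N$ of quadruples in $\mathcal S$ with $|\sqrt{s_1}+\sqrt{s_2}-\sqrt{s_3}-\sqrt{s_4}|\le\tau\sqrt N$ satisfies*
$$\mathcal N\ll N^{2+\varepsilon}\big(1+\tau(\#\mathcal S)^2\big).$$

**Proof.** We may assume $\tau\ge N^{-2}$. Take $w\ge0$ in $C_c^\infty(]0,\infty[)$ with $w(s/N)\ge1$ on $\mathcal S$, and put
$$E_{\mathcal S}(v)=\sum_{s\in\mathcal S}e\big(v\sqrt{s/N}\big),\qquad E(v)=\sum_{s\equiv\theta}w(s/N)\,e\big(v\sqrt{s/N}\big).$$
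By positivity of the Fejér kernel and of its Fourier transform,
$$\tau\int_0^{1/\tau}|E_{\mathcal S}|^4dv\ll\mathcal N\ll\tau\int_0^{1/\tau}|E_{\mathcal S}E|^2dv .$$
For $v\le cN$ with $c$ small, Lemma 2(b) gives $E(v)\ll N/(1+v)$. This range contributes $O(\tau N^2(\#\mathcal S)^2)$ on the right.

For $v\asymp X$ with $N\ll X\ll N^2$, Poisson summation and stationary phase give
$$E(v)=NX^{-1/2}\sum_{d\asymp X/N}b_d(v)\,e\Big(\frac{v^2}{4Nd}\Big)+O(1),\qquad b_d^{(r)}\ll X^{-r}.$$
Apply Lemma 1 in the variable $v^2$, and Lemma 3A with $c=-1$ and $D=X/N\ll X^{1/2}$. The mean of $|E|^4$ over $v\asymp X$ is then $\ll N^{4+\varepsilon}X^{-2}(D^2+D^4/X)\ll N^{2+\varepsilon}$. By Cauchy's inequality, $\mathcal N\ll\tau N^2(\#\mathcal S)^2+\mathcal N^{1/2}N^{1+\varepsilon}$, and the claim follows. ∎

We next record the geometry. Let $x$ be at distance $\asymp\sigma$ from the nearer endpoint $a_i$, and put $\rho:=\sigma^{1/(N_i+2)}$, so that $\sigma\ll\rho^2\ll1$. Inverting the power series gives
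$$f\asymp\rho,\qquad -f''\asymp\rho/\sigma^2,\qquad f^{(r)}\ll\rho/\sigma^r,\qquad G\asymp\rho^2/\sigma,\tag{3.1}$$
for those derivatives which exist. If $N_i>0$ and $\sigma$ is small, then $G'=g'-xg''$ has exact order $\rho^2/\sigma^2$. Hence in every case
$$G\asymp1\quad\text{or}\quad|G'/G|\asymp1/\sigma.\tag{3.2}$$

For real $k$ and $n>0$, define $x=x(k,n)$ by $k=-\sqrt n\,f'(x)$. The tac-function of $\mathcal R$ at $(k,\sqrt n,0)$ is $H(k,n):=kx+\sqrt nf(x)$. Direct computation shows that
$$\partial_kH=x,\qquad\partial_nH=\frac{f(x)}{2\sqrt n}=\frac{G(x)}{4H},\qquad\frac kH=\xi(x):=-\frac{g'(x)}{G(x)},\qquad\xi'=-\frac{4f^3f''}{G^2}\asymp1 .\tag{3.3}$$
Suppose that $n\asymp J^2$ and put $K:=J\rho/\sigma\gg J$. Then $k\ll K$. If $|k|\asymp\kappa K$, then $x$ is confined to an interval of length $O(\kappa\sigma)$, and
$$H\asymp K,\quad\partial_nH\asymp\frac\rho J,\quad\partial_n^2H\ll\frac\rho{J^3},\quad\partial_kx\asymp\frac\sigma K,\quad|\partial_nx|\asymp\frac{\kappa\sigma}{J^2},\quad\partial_n\partial_kx\ll\frac\sigma{KJ^2}.\tag{3.4}$$

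## 4. Dyadic decomposition and very large values

In Sections 4–6, $f$ is of class $C^\infty$ and $t\asymp T$. The terms of $\Delta(t)$ with $m/t$ within $O(1/T)$ of an endpoint contribute $O(T)$. We split the others by a smooth dyadic partition of unity in $m/t$, according to the distance $\sigma\ge1/T$ from the nearer endpoint. In each part, $y=t^2g(m/t)\asymp T^2\rho^2\gg T$.

Let $\hat\psi\in C_c^\infty([-2,2])$ be real, even and equal to $1$ on $[-1,1]$. Put $\psi_L(y)=L^{-1}\psi(y/L)$, and $P(y)=0$ for $y<0$. The divisor bound gives $(P-P*\psi_1)(y)\lesssim1$. For $L\asymp T^{1+\delta}\rho$, Poisson summation in $\mathbb Z^2$ shows that $P*\psi_L(y)$ is negligible. For the powers of two $L$ in between, $P*(\psi_L-\psi_{2L})$ equals $2\operatorname{Re}P_L$ up to a negligible error, where
$$P_L(y):=\sum_{n\ge0}r(n)\,\phi\Big(\frac{y-n}L\Big),\qquad\hat\phi(v):=\mathbf 1_{v>0}\,\frac{\hat\psi(v)-\hat\psi(2v)}{2\pi iv}.$$
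Thus $|\Delta(t)|/t$ is bounded by $O(T^\delta)$ plus the moduli of $O(\log^2T)$ sums
$$S(t):=t^{-1}\sum_m\omega(m/t)\,P_L\big(t^2g(m/t)\big).\tag{4.1}$$
We fix $\sigma$ and $L$, and put
$$J:=T\rho/L,\qquad K:=J\rho/\sigma .$$
Later $\omega$ will be subdivided. We therefore allow it to be supported in an interval of length $\lambda\ll\sigma$, with $\omega^{(r)}\ll\lambda^{-r}$.

**Lemma 4.** *If $\lambda\gg\sigma(T\rho J)^{-1/6}$, then, up to a negligible error,*
$$S(t)=\frac\sigma{J^2}\sum_{k,n}r(n)\,w(k,n;t)\,e\big(tH(k,n)\big).\tag{4.2}$$
*Here $w$ vanishes unless $n\asymp J^2$ and $x(k,n)\in\operatorname{supp}\omega$, and $\partial_t^rw\ll T^{-r}$. If $\lambda\asymp\sigma$, then also $\partial_nw\ll J^{-2}$.*

**Proof.** Poisson summation in all three variables, together with the Fresnel integral, gives
$$S(t)=\sum_{k\in\mathbb Z}\sum_{n\ge0}r(n)\iint\omega(x)\frac{L\hat\phi(L\beta)}{2i\beta}\,e\Big(\beta t^2g(x)+\frac n{4\beta}+ktx\Big)\,d\beta\,dx .$$
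The large parameter is $T\rho J\gg T^{1/2-\delta}$. Integration by parts disposes of all terms except those with $n\asymp J^2$ and $k\ll K$. To these we apply the stationary phase expansion ([7], Theorem 7.7.5) twice.

The $\beta$-integral has the stationary point $\sqrt n/(2tf(x))$, amplitude $O(L^{1/2}/J)$, and resulting phase $t(kx+\sqrt nf(x))$. The $x$-integral has the stationary point $x(k,n)$ and supplies the factor $\sigma(T\rho J)^{-1/2}$. Its successive terms decrease by a factor $(\sigma/\lambda)^2/(T\rho J)\ll(T\rho J)^{-2/3}$. The product of the two amplitudes is $\sigma/J^2$, and the derivative bounds hold term by term. ∎

We may thus assume $J\gg1$. From (4.1) we have $S\lesssim L$. Theorem 1 will therefore follow once we show that the set $\mathcal E$ of $t\in[T,2T]$ with $|S(t)|>V$ has measure
$$|\mathcal E|\lesssim TV^{-3}\qquad\text{for }T^{4\delta}\le V\le L.\tag{4.3}$$

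*Proof of (4.3) for $V\ge J^{2/3}$.* We use the Halász–Montgomery method with Huxley's subdivision (cf. [10]). The divisor argument below is of the kind used in [3]. With $F:=\rho J|t-t'|$, we claim that
$$\sum_k\Big|\sum_nw(k,n;t)\overline{w(k,n;t')}\,e\big((t-t')H(k,n)\big)\Big|\ll\frac{KJ^2}{1+F}+T^{\delta/2}\big(J^2+KF^{1/2}\big).\tag{4.4}$$
If $F/J^2$ is small, this follows from Lemma 2(b) and (3.4).

Otherwise, estimate the term $k=0$ trivially and apply Lemma 2(a) with $W=J^2F^{-1/2}\ll F^{1/2}$. For $|k|\asymp\kappa K$, change the variable of integration from $n$ to $x$. The Jacobian times the length of the $x$-range is $O(J^2)$. The derivative of the phase is $X/|k|$, where $X=(t-t')|g'(x)|/4$ does not depend on $k$, and its modulus is $\gg1$. If $\|X/k\|\le u$ with $u$ small, then $k$ divides a nonzero integer within $O(uK)$ of $X$. Hence, for fixed $x$,
$$\sum_k\big(1+W\|X/k\|\big)^{-1}\ll T^{\delta/4}(1+K/W).$$
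Summing over dyadic $\kappa$ proves (4.4).

Let $\mathcal E_0$ be the part of $\mathcal E$ in an interval of length $T_0:=V^4T^{-4\delta}/(\rho J)$. Integrate (4.2) against $\bar S/|S|$ over $\mathcal E_0$ and apply Cauchy's inequality to the $O(KJ^2)$ pairs $(k,n)$. By (4.4) and $\sigma K=\rho J$,
$$V^2|\mathcal E_0|^2\ll T^\delta\Big(\rho J\,|\mathcal E_0|+\big(J+V^2T^{-2\delta}\big)|\mathcal E_0|^2\Big).$$
Since $J\le V^{3/2}\le V^2T^{-2\delta}$, the last term can be absorbed on the left, and $|\mathcal E_0|\lesssim\rho J/V^2$. Therefore
$$|\mathcal E|\lesssim\Big(1+\frac T{T_0}\Big)\frac{\rho J}{V^2}\lesssim\frac T{LV^2}+\frac{TJ^2}{V^6}\ll\frac T{V^3}.\qquad∎$$

## 5. Counting coincidences between frequencies

From now on,
$$T^{4\delta}\le V\le L,\qquad V^3\le J^2\ll K^2.\tag{5.1}$$
By Chebyshev's inequality, (4.3) follows if we can write
$$S=S_1+S_2,\qquad\langle|S_1|^2\rangle\lesssim V^{-1},\qquad\langle|S_2|^4\rangle\lesssim V.\tag{5.2}$$

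Split $\omega$ smoothly into $O(T^\delta)$ parts with supports of length $\sigma T^{-\delta}$. Near each support, choose a Taylor polynomial $p$ of $G'/G$ such that $G'/G-p$ and its first $r_0$ derivatives are negligible. By (3.1), its degree can be bounded in terms of $\delta$. Mark the point $0$, the zero of $f'$, and, if $p\neq0$, the real parts of the complex zeros of $p$. Make a smooth dyadic partition towards the marked points, stopping at length $\sigma V^{-1/2}$.

This produces $\lesssim1$ weights to which Lemma 4 applies, and it suffices to prove (5.2) for each of them. We keep the names $\omega$ and $S$. Now $\omega$ is supported in an interval $I$ of length $\lambda$, where $\sigma V^{-1/2}\ll\lambda\ll\sigma T^{-\delta}$.

Either $\lambda\asymp\sigma V^{-1/2}$, or the concentric interval $I^*$ of length $2\lambda$ has distance $\gg\lambda$ from all marked points. In the latter case there are $\kappa\gg\lambda/\sigma$ and $\eta\ll1/\sigma$ such that, on $I^*$,
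$$|\xi|\asymp\kappa,\qquad(G'/G)^{(r)}\ll\eta\lambda^{-r},\qquad\text{and either }\ |G'/G|\asymp\eta\ \text{ or }\ \eta=T^{-50}.\tag{5.3}$$
The assertions about $G'/G$ are seen by factorizing $p$.

The sum (4.2) has $O(\Omega)$ terms, where $\Omega:=J^2K\lambda/\sigma$. Call two of them *close* if their values of $H$ differ by at most $1/T$. By (3.3), close terms $(k,n)$, $(k',n')$ satisfy $k'-k\ll\lambda K$. Since $\partial_nH\asymp L/T$, there are $O(1)$ values of $n'$ for given $k,n,k'$. Lemma 1 thus yields
$$\langle|S|^2\rangle\lesssim\frac{\sigma^2}{J^4}\,\Omega\,(1+\lambda K)\ll\frac1J+\frac{\rho^2\lambda^2}\sigma.\tag{5.4}$$
This settles the case $\lambda\asymp\sigma V^{-1/2}$, so we assume (5.3).

**Lemma 5.** *If $\eta\ge V/(KT)$, then $\langle|S|^2\rangle\lesssim1/V$.*

**Proof.** The hypothesis excludes $\eta=T^{-50}$. Put
$$\Lambda:=1+\lambda K\ \text{ if }\lambda\eta\le1/V,\qquad\Lambda:=\min(V,1+\lambda K)\ \text{ otherwise.}$$
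Divide the values of $H$ into cells of length $1/T$ and those of $k$ into blocks of length $\Lambda$. The number of close pairs is at most a constant times the sum of the squares of the numbers of terms in the cells. Each cell meets $O(1+\lambda K/\Lambda)$ blocks. By Cauchy's inequality, at the cost of this factor we need only count close pairs with $|k'-k|\le\Lambda$.

Let $\Omega p_l$ be the number of close pairs with $k'=k+l$. The pairs with $l=0$ contribute $\lesssim(\rho\lambda/J)(1+\lambda K/\Lambda)\ll1/V$. Others occur only if $\lambda K\gg1$. Hence
$$\langle|S|^2\rangle\lesssim\frac1V+\frac{\rho^2\lambda^2}{\sigma\Lambda}\sum_{1\le l\le\Lambda,\ l\ll\lambda K}p_l.\tag{5.5}$$

There are $O(\kappa K)$ values of $k$. For each of them, $n$ lies in an interval of length $O(X)$, where
$$X:=\frac\Omega{\kappa K}=\frac{J^2\lambda}{\kappa\sigma}\gg V^{5/2}.$$
Define $x'$ by $\xi(x')=(k+l)/H(k,n)$, and restrict the real variable $n$ to the subinterval on which $x'\in I^*$. This loses no close pair. Define $D(n)$ by $H(k+l,n+D(n))=H(k,n)$, so that $x'=x(k+l,n+D(n))$. A close pair forces $\|D(n)\|\ll1/L$. By (3.3), (3.4) and (5.3), we have $|x'-x|\asymp l/K$ and
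$$D'=\frac{G(x)}{G(x')}-1,\qquad|D'|\asymp s:=\frac{\eta l}K,\qquad D''\ll J^{-2}.$$

If $s\le C/V$, with a large constant $C$, then Lemma 2(c) gives
$$p_l\ll\frac1V+\frac1{LsX}.\tag{5.6}$$

If $s>C/V$, then $\lambda\eta>1/V$, and so $l\le V$. Since $L\ge V$, Fejér's kernel bounds the number of admissible $n$ by a constant times $V^{-1}\sum_{0\le a\le V}|\sum_ne(aD(n))|$. By (5.1) we have $aD''\ll V^{-2}$, so Lemma 2(a) applies with $W=V$. Changing the variable of integration from $n$ to $x$, we get
$$p_l\ll\frac1V+\frac1{V\kappa K}\sum_{1\le a\le V}\ \sup_{x\in I}\ \sum_k\frac1{1+V\|aD'\|}.$$
For fixed $x$ we have $\xi(x')=\xi(x)(1+l/k)$. As a function of $k$, $D'$ therefore has a derivative of exact order $s/(\kappa K)$. By Lemma 2(c), the inner sum is $\lesssim(as+1)(1+\kappa K/(asV))$. Since $1/V<s\ll V/(\sigma K)$, it follows that
$$p_l\lesssim\frac1V+\frac{Vs}{\kappa K}\ll\frac1V+\frac{V^2}{\kappa\sigma K^2}.\tag{5.7}$$

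We insert these bounds into (5.5). The terms $1/V$ are harmless. The last term of (5.7) contributes $\ll V^2/K^2\ll1/V$, because $\lambda/\sigma\ll\kappa$. Using $LJ^2=\sigma KT$, the last term of (5.6) contributes
$$\lesssim\frac{\rho^2}\sigma\cdot\frac\lambda{\Lambda\eta T}.$$
If $\Lambda=V$ and $\lambda\eta>1/V$, this is $O(1/T)$. Otherwise $\Lambda\asymp\lambda K$, and it is $\ll G/(\eta KT)$. This is $\ll1/V$ in both cases of (3.2). ∎

## 6. Zones close to an ellipsoid

It remains to prove (5.2) when $\eta<V/(KT)$. By (3.2) we then have $G\asymp1$, whence
$$\rho^2\asymp\sigma,\qquad K\asymp T/L,\qquad\sigma/J^2\asymp K^{-2}.$$
By (5.4) we may assume $\lambda\ge V^{-1/2}$. Put
$$Y:=\max(\eta KT,\lambda^{-2})\le V .$$

The function $\gamma(x):=g'(x)/x$ satisfies
$$\gamma'=-G'/x^2,\qquad\gamma G=4f^3f''+2gG'/x .$$
On $I^*$ we have $G'/x\ll\eta/\lambda\ll1/T$. Hence $-\gamma\asymp1$ and $|x|\asymp|\xi|\asymp\kappa\gg\lambda$. For any $x_0\in I^*$, put $c_0=G(x_0)/2$ and $\gamma_0=\gamma(x_0)$. Then
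$$g(x)=c_0+\tfrac12\gamma_0x^2+E(x),\qquad E(x_0)=E'(x_0)=0,\qquad E^{(r)}\ll\eta\lambda^{2-r}/\kappa,\tag{6.1}$$
because $E'=x(\gamma-\gamma_0)$.

*The case $L\ge YK^2/V$.* With $\mu=H/G(x)$, (3.3) gives $n=4\mu^2g$ and $k=-\mu x\gamma$. Therefore
$$c_0\Big(n-\frac{2k^2}{\gamma_0}\Big)=\mu^2G(x_0)\Big(G+\frac{x^2\gamma(\gamma_0-\gamma)}{\gamma_0}\Big)=H^2\big(1+O(\eta\lambda)\big).$$
For fixed $k$, we thus have $H=\sqrt{c_0(n+\theta)}+O(Y/T)$ with $\theta=-2k^2/\gamma_0$ and $n+\theta\asymp K^2$. Apply Minkowski's inequality to the sum over $k$ in (4.2). Then use Lemma 1, and Lemma 3B with $N=K^2$ and $\tau\asymp Y/(KT)$. This gives $\langle|S|^4\rangle\lesssim1+YK^3/T\ll V$, as required.

*The case $L<YK^2/V$.* We return to (4.1). Let $\chi$ be the non-principal character modulo $4$. Let $\Phi$ be smooth, with $\Phi(v)+\Phi(1/v)=1$ and $\Phi(v)=0$ for $v\ge2$. For $n\ge1$,
$$r(n)=4\sum_{dh=n}\big(\chi(d)+\chi(h)\big)\Phi(d^2/n).$$
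Replacing $\Phi(d^2/n)$ by $\Phi(d^2/y)$ changes $P_L(y)$, and hence $S$, by $\lesssim L^2/y\ll1$. This error goes into $S_2$. Poisson summation in $h$ then turns $P_L(y)$, up to a negligible error, into
$$\sum_{d\ll T}\Phi(d^2/y)\,\frac Ld\sum_ac_{a,d}\,\hat\phi\Big(\frac{La}{4d}\Big)e\Big(\frac{ay}{4d}\Big),\qquad c_{a,d}\ll1 .$$
Expand $\Phi(d^2/y)$ into a Fourier series in $\log y$ on the range $y\asymp T^2\rho^2$. The coefficients decay rapidly, uniformly in $d$. The resulting imaginary powers of $g(m/t)$ can be absorbed into $\omega$, and those of $t$ have modulus one. After collecting equal fractions, Minkowski's inequality shows that it suffices to prove (5.2) for
$$S=T^{-1}\sum_\beta c_\beta W_\beta(t),\qquad W_\beta(t):=\sum_m\omega(m/t)\,e\big(\beta t^2g(m/t)\big).$$
Here $\beta\asymp1/L$ runs over reduced fractions with denominator $d_\beta\ll T$, and the $c_\beta\lesssim L/d_\beta$ are constants. There are $O(Q^2/L)$ fractions of size $\asymp1/L$ with denominator $O(Q)$, so $\sum|c_\beta|^2\lesssim L$.

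Put $M:=\lambda VL$. Then $L\le M=o(\lambda T)$. We divide the fractions into three groups. The first two go into $S_1$, the third into $S_2$.

**(a) Fractions with $d_\beta>M$.** Cover $[T,2T]$ by intervals $[t_j,t_j+M]$. For $t$ in the $j$-th interval, split the sum over $m$ into blocks $x_i\le m/t_j<x_{i+1}$. Here the $x_i\in I^*$ are $O(\lambda T/M)$ points with spacing $M/T$. Fix $i$ and use (6.1) with $x_0=x_i$. On the block,
$$\beta t^2E(m/t)\ll KT\,\frac\eta\kappa\Big(\frac MT\Big)^2\ll\frac{\lambda^2V^3}{\kappa K^2}\ll1,$$
and $y:=c_0t^2+\frac12\gamma_0m^2=t_j^2g(x_i)+O(TM)$.

Choose a Schwartz function $\Theta$ with compactly supported Fourier transform and with $\Theta\ge1$ on a large fixed interval. Put $\Theta_j(y)=\Theta\big((y-t_j^2g(x_i))/(TM)\big)$. The factor $\omega(m/t)e(\beta t^2E(m/t))/\Theta_j(y)$ has bounded derivatives in the bounded variables $L\beta$, $(m-x_it_j)/M$ and $(t-t_j)/M$. We remove it by a Fourier expansion. This leaves sums
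$$\Sigma_j(t)=\sum_me(\theta m)\,(\Theta_jR)\big(c_0t^2+\tfrac12\gamma_0m^2\big),\qquad R(y)=\sum_{d_\beta>M}c_\beta e(\theta'\beta)e(\beta y),$$
where $\theta,\theta'$ do not depend on $j$. By Weyl's inequality, for real $\beta$,
$$\Big|\sum_me\big(\theta m+\tfrac12\beta\gamma_0m^2\big)\Big|^2\ll\mathcal W(\beta):=\sum_{0\le l\le2M}\min\big(M,\|\gamma_0l\beta\|^{-1}\big).$$
The order of $\mathcal W$ is unchanged when $\beta$ moves by $O(M^{-2})$. Multiplication by $\Theta_j$ moves frequencies by only $O(1/(TM))$. Moreover, since $g(x_i)\asymp\sigma$,
$$\sum_j|\Theta_j(y)|^2\ll\sigma^{-1}(1+|y|/T^2)^{-2}.$$
Split $R$ according to the dyadic size of $\mathcal W(\beta)$, and apply Plancherel's theorem in the variable $c_0t^2$. As the $\beta$ are $\gg T^{-2}$ apart, Lemma 1 then gives
$$\frac1T\sum_j\int_{t_j}^{t_j+M}|\Sigma_j(t)|^2dt\lesssim\frac1\sigma\sum_{d_\beta>M}|c_\beta|^2\,\mathcal W(\beta).$$
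Fractions with $d_\beta\asymp Q\gg M$ are $\gg Q^{-2}$ apart, and $\mathcal W$ has constant order on that scale. The last sum is therefore
$$\lesssim L^2\int_{\beta\asymp1/L}\mathcal W(\beta)\,d\beta\lesssim L^2\Big(\frac ML+\sum_{1\le l\le2M}\Big(\frac1L+\frac1l\Big)\Big)\lesssim LM .$$
By Minkowski's inequality in $i$, this group has mean-square
$$\lesssim T^{-2}\Big(\frac{\lambda T}M\Big)^2\frac{LM}\sigma=\frac\lambda{\sigma V}\ll\frac1V .$$

**(b) Fractions with $d_\beta\le M$ which are small in mean-square.** Fix $x_0\in I$ and put $z=t^2$. Then $W_\beta=e(c_0\beta z)w_\beta(z)$, where
$$w_\beta(z)=\sum_me\big(\tfrac12\beta\gamma_0m^2\big)\,\omega(m/\sqrt z)\,e\big(\beta zE(m/\sqrt z)\big).\tag{6.2}$$
The last phase has $z$-derivative $\frac12\beta(G(m/\sqrt z)-G(x_0))$. Hence the $r$-th derivative of each summand is $\ll(\lambda Y/T^2)^r$. By (5.1), distinct fractions differ by at least $M^{-2}\gg\lambda^{-3}\cdot\lambda Y/T^2$, and $\lambda\ll T^{-\delta}$. Cross terms are therefore negligible when integrated against a smooth majorant $h(t/T)$ of $[T,2T]$. So any set of these fractions contributes to the mean-square
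$$\ll T^{-2}\sum|c_\beta|^2I_\beta,\qquad I_\beta:=T^{-1}\int h(t/T)\,|W_\beta(t)|^2dt,\tag{6.3}$$
apart from a negligible error.

Expand $I_\beta$ as a sum over pairs $m,m+l$, where $l\ll\lambda T$. If $|G'|\asymp\eta$, the phase has a $t$-derivative of exact order $K\eta|l|/T$. This derivative and the amplitude vary on the scale $\lambda T/\kappa$. Integration by parts thus restricts us to
$$|l|\le M_1:=T^\delta\min\Big(\lambda T,\frac\kappa{K\eta\lambda}\Big)\lesssim\frac T{\lambda Y}.$$
If $\eta=T^{-50}$, this restriction is automatic.

Now substitute $t=m/x$, and sum over $|m|\asymp\kappa T$ with $x$ and $l$ fixed. Up to a constant, the phase is $\beta\gamma_0lm+\beta t^2(E(x+l/t)-E(x))$. Its second term has derivatives $\ll K|l|\eta\lambda/\kappa\le T^\delta$ with respect to $\log|m|$, and the amplitude is smooth on the scale $\kappa T$. By Poisson summation, the sum is negligible unless $\|\beta\gamma_0l\|\le T^{2\delta}/(\kappa T)$. Each remaining $l$ contributes $O(\lambda T)$. Thus
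$$I_\beta\ll\lambda T\nu_\beta,\qquad\nu_\beta:=\#\big\{|l|\le M_1:\ \|\beta\gamma_0l\|\le T^{2\delta}/(\kappa T)\big\}.$$
The fractions with $\nu_\beta\le T^{4\delta}$ contribute $\lesssim L/T\ll1/V$ to (6.3).

For the others, note that $\nu_\beta$ counts lattice points in a symmetric parallelogram of area $O(T^{3\delta})$. These points must then be collinear. Hence there are coprime $a,q$ with
$$|\gamma_0|\beta=\frac aq+\zeta,\qquad\nu_\beta\ll\min\Big(\frac{M_1}q,\frac{T^{2\delta}}{\kappa Tq|\zeta|}\Big).$$
In particular $\zeta\ll1/(\kappa T)=o(1/L)$, so that $a/q\asymp1/L$ and $q\gg L$. Furthermore,
$$I_\beta\lesssim\frac{T^2}{YQ_\beta},\qquad Q_\beta:=q\Big(1+\frac{T^2|\zeta|}Y\Big).$$

Put $Q_*:=LV/Y$. The fractions with $Q_\beta>Q_*$ contribute $\lesssim L/(YQ_*)=1/V$ to (6.3). If $Q_\beta\le Q_*$, then
$$|\zeta|\le\frac{YQ_*}{qT^2}\ll\frac V{T^2}\ll M^{-2},\tag{6.4}$$
so each $a/q$ belongs to $O(1)$ fractions $\beta$. Consequently, those with $Q_\beta\asymp Q\le Q_*$ and $d_\beta>Q_*$ contribute
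$$\lesssim\frac{Q^2}L\Big(\frac L{Q_*}\Big)^2\frac1{YQ}\le\frac1V .$$

**(c) The remaining fractions, with $d_\beta\le Q_*$ and $Q_\beta\le Q_*$.** Split (6.2) into $O(T/q)$ blocks of length $q$. The phase is $-am^2/(2q)$ plus a function whose second derivative in $m$ is
$$\ll|\zeta|+\frac Y{\kappa T^2}\ll\frac{YQ_*^2}{\kappa T^2q^2}\ll q^{-2}.$$
On each block this function is linear up to a tame error. By Weyl's inequality, each block contributes $\lesssim q^{1/2}$. Differentiating $r$ times in $z$ only inserts $(Y/T^2)^r$ times a tame factor. Hence
$$w_\beta^{(r)}\lesssim Tq^{-1/2}(Y/T^2)^r\qquad(r=0,1,2).$$

Restrict to $d_\beta\asymp Q_1$ and $q\asymp Q_2$, and put $Q=\min(Q_1,Q_2)$. If $Q=Q_1$, use the frequencies $c_0\beta$. Otherwise use the frequencies $c_0a/(|\gamma_0|q)$, and absorb $e(c_0\zeta z/|\gamma_0|)$ into the coefficient. In both cases the frequencies are a fixed multiple of fractions of size $\asymp1/L$ with denominator $\asymp Q$, each occurring $O(1)$ times. By (6.4), Lemma 1 applies in the variable $z$, with $B_j\lesssim LQ^{-3/2}$ and $Z=YQ_*/Q$.

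For each of the $O(Q/L)$ numerators, use Lemma 3A with $c=-1$ and $\tau\asymp ZL/T^2$. By Minkowski's inequality, the fourth moment is
$$\lesssim\Big(\frac QL\cdot\frac L{Q^{3/2}}\Big)^4\Big(Q^2+\frac{Q^4ZL}{T^2}\Big)\ll1+\frac{YQ_*^2L}{T^2}\ll1+\frac{LV^2}{YK^2}\ll V .$$
This proves (5.2), and hence (4.3). Since $\delta$ is arbitrary, summation over dyadic $T$ completes the proof of Theorem 1. ∎

## 7. The mean-square in short intervals

We return to the original assumptions. It suffices to treat $U=T^{1/3}$. Formulas (5.2) and (5.3) of [12], with the error estimate following them, state that for $T\le t\le2T$,
$$\Delta(t)=-\frac t\pi\operatorname{Re}\sum_{\mathcal J}\ \sum_{1\le n\le T^2}\frac{r(n)}n\sum_{k:\ x(k,n)\in\mathcal J}\Big|\frac f{f''}\big(x(k,n)\big)\Big|^{1/2}e\big(tH(k,n)\big)+O(T^{1+\varepsilon}).$$
Here $\mathcal J$ runs over $O(\log T)$ closed intervals. For each of them, the length and the distance from the nearer $a_i$ have the same order $\sigma\gg1/T$. The terms with $k=0$ contribute $\lesssim T$. It is therefore enough to show that
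$$S(t)=\frac\sigma{J^2}\sum_{n\asymp J^2}r^*(n)\sum_{|k|\asymp\kappa K}b\big(x(k,n)\big)\,e\big(tH(k,n)\big)$$
has mean-square $\lesssim1$ on $[T,T+U]$. Here $1\le J\le T$, $r^*(n)\lesssim1$, the sign of $k$ is fixed, and $b$ is tame and supported on $\mathcal J$.

Apply Cauchy's inequality in $k$ and integrate against a Fejér kernel centred at $T$. The diagonal contributes $\lesssim\sigma^2K^2/J^2=\rho^2$. The other terms contribute
$$\lesssim\frac{\rho^2\kappa}{KJ^2}\sum_{1\le h\ll J/(\rho U)}\ \sum_n\Big|\sum_kb_{n,h}(k)\,e(\varphi(k))\Big|,\qquad\varphi(k):=T\big(H(k,n+h)-H(k,n)\big),\tag{7.1}$$
where $n,n+h\asymp J^2$ and the $b_{n,h}$ are tame. Put $x=x(k,n)$, $x'=x(k,n+h)$ and $R:=Th\rho/J\ll T/U$. By (3.3) and (3.4),
$$\varphi'=T(x'-x),\qquad|\varphi'|\asymp s:=\kappa R/K,\qquad\varphi''\ll R/K^2 .$$
If $s$ is small, Lemma 2(b) gives $\kappa\sum_n|\sum_k|\ll KJ^2/R$.

Otherwise $R\gg K$, and we use Lemma 2(a) with $W=KR^{-1/2}\ll R^{1/2}$. Change the variable of integration from $k$ to $x$. For fixed $x$ we have $f'(x')=f'(x)(1+h/n)^{-1/2}$. As a function of $n$, $\varphi'$ thus has a derivative of exact order $s/J^2$. By Lemma 2(c),
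$$\sum_n\Big|\sum_k\Big|\lesssim J^2(1+W)+K\big(s+J^2/W\big)\ll J^2R^{1/2}+R .$$
Therefore (7.1) is
$$\lesssim\rho^2\sum_h\Big(\frac1R+\frac{R^{1/2}}K+\frac R{KJ^2}\Big)\lesssim\frac{\rho J}T+\frac{\sigma T^{1/2}}{U^{3/2}}+\frac{\sigma T}{U^2J^2}.$$
The sum over $h$ is empty unless $J^2\gg\rho^2U^2\gg\sigma U^2$. So all three terms are $O(1)$, and Theorem 2 follows. ∎

## 8. The fourth moment for the ball

Let $r_3(n)\ll n^{1/2+\varepsilon}$ count representations as a sum of three squares. Apply the decomposition of Section 4 to $\sum_{0\le n\le y}r_3(n)-\frac43\pi y^{3/2}$ at $y=t^2$. The Fresnel integral now gives $(2i\beta)^{-3/2}$. As in Lemma 4, it suffices to prove $\langle|S|^4\rangle\lesssim1$ for
$$S(t)=K^{-2}\sum_{n\asymp K^2}r_3(n)\,w(n;t)\,e(t\sqrt n),\qquad1\ll K=T/L\le T,$$
where $w$ has bounded derivatives in $\log n$ and $\log t$, and is supported in $n\asymp K^2$.

Put $A:=(K^3/T)^{1/2}\le K$ and $\mathcal G(b,a):=a^{-1}\sum_{m\bmod a}e(bm^2/a)$. Thus $\mathcal G(b,a)\ll a^{-1/2}$ for $(b,a)=1$. Define $u(n)$ by
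$$r_3(n)=2\pi\sqrt n\sum_{a\le A}\ \sum_{\substack{b\bmod a\\(b,a)=1}}\mathcal G(b,a)^3e(-bn/a)+Ku(n).\tag{8.1}$$
The sum over $b$ is multiplicative in $a$. Its classical evaluation at prime powers (see P.T. Bateman [1]) bounds it by $O(a^{-1+\varepsilon}(a,n)^{1/2})$. Hence $u(n)\lesssim1$. We claim that also
$$\sum_{n\asymp K^2}|u(n)|^2\lesssim K^2/A.\tag{8.2}$$

We may assume $A\ge1$. Let $\vartheta(\beta)=\sum_me^{-\pi m^2/K^2}e(\beta m^2)$, and put $z=K^{-2}-2i(\beta-b/a)$. On the Farey arc of order $[K]$ about $b/a$ we have $B:=(a|z|)^{-1}\gg K$. There Poisson summation gives
$$\vartheta(\beta)=\mathcal G(b,a)z^{-1/2}+O\big(B^{1/2}e^{-\pi B^2/K^2}\big),\qquad\vartheta(\beta)^3=\mathcal G(b,a)^3z^{-3/2}+O(K^{3/2}).$$
The main term of (8.1), multiplied by $e^{-\pi n/K^2}$, is the $n$-th Fourier coefficient of $\sum\mathcal G(b,a)^3z^{-3/2}$, summed over all reduced $b/a\in\mathbb Q$ with $a\le A$. On a given arc, the fractions other than its centre satisfy $|z|\gg1/(aK)$. By their spacing, they contribute $O(K^{3/2})$ for each dyadic range of $a$. Parseval's identity now yields
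$$K^2\sum_{n\asymp K^2}|u(n)|^2\lesssim K^3+\sum_{a>A}a^{-2}K^4\ll K^4/A,$$
which is (8.2).

By (8.2), the set where $|u(n)|\asymp v$ has $\lesssim K^2/(Av^2)$ elements, and only $1/T\le v\lesssim1$ matters. By Lemmas 1 and 3B, with $\tau=1/(KT)$, the corresponding part of $S$ has fourth moment
$$\lesssim v^4\Big(1+\frac{K^4}{KT\,A^2v^4}\Big)\lesssim1 .$$

In the main term of (8.1), fix $a$ and apply Poisson summation and stationary phase to the sum over $n$. Up to a negligible error, this part of $S$ becomes
$$a^{-3/2}L^{-1/2}\sum_{d\asymp aL}b_d(t)\,e\Big(\frac{at^2}{4d}\Big),\qquad b_d^{(r)}\ll T^{-r}.$$
By Lemmas 1 and 3A, its fourth moment is $\lesssim a^{-4}(1+a^2L^3/T^2)\ll a^{-4}$, since $a\le A$. Minkowski's inequality in $a$ completes the proof of Theorem 3. ∎

## 9. Concluding remark

We have not been able to extend Theorem 3 to all the bodies of Theorem 1. The estimate of Section 4 gives exactly $V^{-3}$ at $V=J^{2/3}$ and at $V=L$, and these are also the limits of the count in Section 5. A higher moment would require a new idea at both places. We also leave open whether Theorem 1 holds for $f$ of class $C^4$. Infinite smoothness is what keeps the number of zones in Section 5 down to $O(T^\varepsilon)$.
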